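# Cyclic subsets of regular Dirac graphs: all degrees, the unique extremal graph, and a phase transition

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A set $S\subseteq V(G)$ is *cyclic* if $G[S]$ has a Hamilton cycle; in particular $|S|\ge3$. Let $\operatorname{Cyc}(G)$ be the number of cyclic sets. For $dN$ even, let $\operatorname{cyc}(N,d)$ be the minimum of $\operatorname{Cyc}(G)$ over $d$-regular graphs on $N$ vertices. A graph attaining it is a *minimiser*. We write $\vee$ for the join of graphs.

### Previous results

Answering a question of Erdős and Faudree, Draganić, Keevash and Müyesser [1] proved that, for large $n$, the minimum $\operatorname{cyc}(2n,n+1)$ is attained by $\overline K_{n-1}\vee F$ for some 2-regular graph $F$. They left $F$ undetermined and suggested that it is a $C_4$-factor. They also asked about other degrees, and whether there is a phase transition when vertices are sampled with probability $p<1/2$.

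I recall three later papers, which I cite from memory without access to the literature.

- Hunter, Liu, Milojević and Sudakov treat tournaments.
- Sun, Wei and Yang prove the clique-factor conjecture of [1].
- A preprint that I attribute to Liu, Niu, Wang and Yan treats linear degrees $d<N/2$ and gives $\operatorname{cyc}(N,N/2)\ge 2^{(1-o(1))N}$.

To my knowledge, the theorem of [1] remains the best result above Dirac's threshold, and the three theorems below are new.

### New results

Throughout, put
$$m=N-d,\quad r=2d-N,\quad q=\lceil N/m\rceil,\quad \ell=qm-N,\quad \Sigma_a=\sum_{i<a}\binom Ni .$$
An independent set in a $d$-regular graph has at most $m$ vertices. Call it *full* if it has exactly $m$. A full set is joined to all other vertices, so distinct full sets are disjoint.

**Theorem 1 (all degrees).**

(a) Uniformly for $N/2\le d\le N-3$,
$$2^N-\operatorname{cyc}(N,d)=(1+o(1))\,\kappa\,\Sigma_m,\qquad\text{where }\ \kappa=q-2+2(q-1)^{-\lceil \ell/2\rceil}.$$

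(b) Let $\varepsilon>0$, let $N\ge N_0(\varepsilon)$, and let $N/2\le d\le(1-\varepsilon)N$. Every minimiser has at least $q-2$ full sets. If $m\mid N$, the balanced complete $q$-partite graph is the only minimiser, and
$$\operatorname{cyc}(N,d)=2^N-q\Sigma_m-dN/2-1 .$$

The main theorem of [1] is the single case $(N,d)=(2n,n+1)$ of (b), where $q=3$. Part (b) also shows that $K_{n,n}$ is the unique minimiser at Dirac's threshold itself.

**Theorem 2 (the Erdős–Faudree extremal graph).** For large $n$, the unique minimiser for $(N,d)=(2n,n+1)$ is $\overline K_{n-1}\vee F^*$. Here $F^*$ consists of triangles and at most one other cycle, which has length 4 or 5. For example, if $n+1=3k$, then
$$\operatorname{cyc}(2n,n+1)=\sum_{i\ge n-1}\binom{2n}{i}-n^2+k-\sum_{a>b\ge0}7^a\binom ka\binom{n-1}b .$$

Thus the $C_4$-factor suggested in [1] is not optimal.

Let $\Phi$ be the standard normal distribution function, let $z=\Phi^{-1}(3/4)$, and put $p_r=z^2/(r+z^2)$. Then $p_r\le p_1<1/3$. The Erdős–Faudree case is $r=2$, where $p_2=0.1853\ldots$.

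**Theorem 3 (phase transition).** Fix $r\ge1$ and $p\in(0,1)$, and let $S$ contain each vertex independently with probability $p$. Over $d$-regular graphs on $N=2d-r$ vertices,
$$\min_G\mathbb P(S\text{ is cyclic})=\min\left\{\frac12,\ 2\Phi\left(\sqrt{\frac{rp}{1-p}}\right)-1\right\}+o(1).$$
For large $N$, every graph attaining this minimum has a full set if $p>p_r$, and none does if $p<p_r$.

The proofs do not use the theorems of [1], but they take four ideas from that paper: balancing a cut with a linear forest, using linear arboricity, a product inequality for vertex covers, and a competing construction based on stars. The main new tools are the comparison in Lemma 6 and the fractional inequality in Lemma 7.

## 2. Tools

### Quoted results

**(T1) Pósa [2].** A non-Hamiltonian graph on $s\ge3$ vertices has either at least $k$ vertices of degree at most $k$, for some $1\le k<(s-1)/2$, or at least $(s+1)/2$ vertices of degree at most $(s-1)/2$. In particular, it has a vertex of degree less than $s/2$.

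**(T2) Nash-Williams [3].** A 2-connected non-Hamiltonian graph on $s$ vertices with minimum degree $\delta\ge(s+2)/3$ has an independent set of size greater than $\delta$.

**(T3) Moon–Moser [4].** A bipartite graph with both sides of size $n\ge2$ is Hamiltonian if, for every $1\le k\le n/2$, each side has fewer than $k$ vertices of degree at most $k$.

**(T4) Alon [5].** As $\Delta\to\infty$, every graph of maximum degree at most $\Delta$ decomposes into at most $(1/2+o(1))\Delta$ linear forests. A linear forest is a vertex-disjoint union of paths.

**(T5) Local limit theorem (see [6]).** Let $T$ be a sum of independent variables, each supported on two consecutive integers, and let $\sigma^2=\operatorname{Var}T$. Uniformly over integers $y$,
$$\mathbb P(T=y)=\sigma^{-1}\Phi'\big((y-\mathbb ET)/\sigma\big)+O(\sigma^{-2}).$$

We also use the Chernoff and bounded differences inequalities. In particular, if vertices enter $S$ independently and $\xi>0$ is fixed, then for any set $X$, the quantities $|S\cap X|$ and $e(S\cap X)$ are within $\xi N$ and $\xi N^2$ of their means with probability $1-e^{-\Omega(N)}$.

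### Notation

From now on $G$ is $d$-regular on a set $V$ of $N$ vertices, with $d\ge N/2$ and $N$ large. The probability $p$ is fixed and $S$ is a $p$-random subset of $V$. Implicit constants may depend on fixed parameters, and $\asymp$ means equality up to constant factors. Put
$$f(G)=\mathbb P(S\text{ is not cyclic}).$$

Let $W_v$ be the set of the $m$ vertices not adjacent to $v$, including $v$. For $U\subseteq V$, write $\overline U=V\setminus U$ and define:

- $D(U)=|S\cap U|-|S\setminus U|$;
- $L(U)$, the largest number of edges in a linear forest of $G[S\cap U]$;
- $g(U)=\mathbb P(D(U)>L(U))$;
- $w(U)=\big||U|-m\big|+\nu(G[U])$, where $\nu$ is the matching number.

Thus $w(U)=0$ exactly when $U$ is full. Let $Q=\mathbb P(D(W)>0)$ for a set $W$ of size $m$.

If $U$ is independent and $D(U)>0$, then $S$ is not cyclic. These events are disjoint for disjoint sets $U$, so a graph with $k$ full sets has $f(G)\ge kQ$. Since $D(U)=|U|-|S\triangle U|$,
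$$\mathbb P(D(U)>0)=2^{-N}\Sigma_{|U|}\qquad\text{when }p=1/2. \tag{1}$$
By regularity, the number of non-adjacent pairs between $U$ and $\overline U$ is
$$\bar e(U)=|U|(m-|U|)+2e(U). \tag{2}$$

We have $(m-1)(2m-\ell)\equiv(m-1)N\equiv dN\equiv0\pmod 2$. Hence there is an $(m-1)$-regular graph $J$ on $2m-\ell$ vertices. The complement of $(q-2)K_m\cup J$ is $d$-regular, so
$$\max_G f(G)\ge(q-2)Q. \tag{3}$$

### A Hamiltonicity criterion

The following is a variant of a lemma in [1].

**Lemma 4.** For each $\gamma>0$ there is $\eta>0$ such that the following holds for large $N$. Let $(X,Y)$ partition a graph with at most $N$ vertices. Suppose that $0\le|X|-|Y|\le\eta N$, that at most $\eta N^2$ crossing pairs are non-adjacent, and that every vertex has at least $\gamma N$ neighbours on the other side. If $X$ contains a linear forest with $|X|-|Y|$ edges, then the graph is Hamiltonian.

*Proof.* Call a vertex good if it misses at most $\sqrt\eta N$ vertices of the other side. Each side has at most $\sqrt\eta N$ vertices that are not good.

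Let the forest have $t\le\eta N$ nontrivial paths. Greedily extend each of them at both ends by two crossing edges, using new good vertices. At most $6\eta N$ vertices are used in total. Replace each extended path by a single vertex on the $X$ side, adjacent to the unused common neighbours in $Y$ of its two ends.

The crossing edges now form a bipartite graph with both sides of size $n'=|Y|-2t$ and minimum degree at least $\gamma N/2$. All but $\sqrt\eta N$ vertices on each side have degree at least $n'-2\sqrt\eta N>n'/2$. By (T3) it has a Hamilton cycle, and expanding the paths gives the required cycle. ∎

### Comparing a set with a full set

**Lemma 5.** Fix $\varepsilon>0$. Let $T$ be a sum of at most $N$ independent variables, each supported on $\{0,1\}$ or on $\{-1,0\}$ and taking both values with probability at least $\varepsilon$. Suppose there are at least $\varepsilon N$ variables of each kind, and $\mathbb ET=-\Delta\le0$. Then
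$$\mathbb P(T=y)\asymp(N^{-1/2}+\Delta/N)\,\mathbb P(T>0)\qquad(y=-1,0,1),$$
and $\mathbb P(T>0)\ge\exp(-O(1+\Delta^2/N))$.

*Proof.* Let $\mathbb P_\lambda$ be the measure with density $e^{\lambda T}/M$, where $M=\mathbb Ee^{\lambda T}$. The summands remain independent under $\mathbb P_\lambda$.

For a large constant $\lambda_0$ we have $\mathbb E_{\lambda_0}T>0$. On $[0,\lambda_0]$ we have $\frac{d}{d\lambda}\mathbb E_\lambda T=\operatorname{Var}_\lambda T\asymp N$. So there is $\lambda\in[0,\lambda_0]$ with $\mathbb E_\lambda T=0$, and $\lambda\asymp\Delta/N$.

By (T5), $\mathbb P_\lambda(T=y)$ is $O(N^{-1/2})$ for all $y$, and is $\asymp N^{-1/2}$ for $|y|\le\sqrt N$. Since $\mathbb P(T=y)=Me^{-\lambda y}\mathbb P_\lambda(T=y)$, we get
$$\mathbb P(T=y)\asymp \frac M{\sqrt N}\quad(|y|\le1),\qquad \mathbb P(T>0)\asymp\frac{M}{1+\lambda\sqrt N}.$$
Both claims follow, using $M\ge e^{-\lambda\Delta}$ from Jensen's inequality. ∎

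In particular, when $m=\Omega(N)$,
$$Q\ge\exp(-O(1+r^2/N)). \tag{4}$$

**Lemma 6.** Given $p$ and $\varepsilon>0$, there are $c,\gamma_0>0$ such that the following holds for large $N$. If $m\ge\varepsilon N$, $\big||U|-m\big|\le\gamma_0N$ and $\Delta(G[U])\le\gamma_0N$, then
$$g(U)\le Q\exp\big(-c\,w(U)\,(N^{-1/2}+r/N)\big).$$

*Proof.* Call a pair of integers $(j,t)$ admissible if $|j|\le m/4$, $0\le t\le3m/8$ and $j\le pt/4$. Take a set of $m+j$ vertices containing $t$ specified disjoint pairs. Let $T_{j,t}$ be its $D$-value minus the number of specified pairs contained in $S$. Put $\pi(j,t)=\mathbb P(T_{j,t}>0)$, so that $\pi(0,0)=Q$.

Let $\chi_v$ be the indicator of $v\in S$. A specified pair $uv$ contributes $\chi_u+\chi_v-\chi_u\chi_v=\max(\chi_u,\chi_v)$. Thus $T_{j,t}$ is a sum of the type in Lemma 5, and
$$-\mathbb ET_{j,t}=pr-2pj+p^2t\asymp r+t+|j|.$$

Put $\Lambda(j,t)=N^{-1/2}+(r+t+|j|)/N$. We claim that, whenever the pairs involved are admissible,
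$$\log\frac{\pi(j,t)}{\pi(j,t+1)}\asymp\Lambda(j,t),\qquad \log\frac{\pi(j+1,t)}{\pi(j,t)}\asymp\Lambda(j,t). \tag{5}$$

For the first estimate, write $T_{j,t}=T'+\chi_u+\chi_v$ and $T_{j,t+1}=T'+\max(\chi_u,\chi_v)$. Then
$$\pi(j,t)-\pi(j,t+1)=p^2\,\mathbb P(T'=-1).$$
For the second, write $T_{j,t}=T'-\chi_v$ and $T_{j+1,t}=T'+\chi_v$. Then
$$\pi(j+1,t)-\pi(j,t)=p\,\mathbb P(T'\in\{0,1\}).$$

In both cases $\mathbb ET'\le0$ and $\mathbb ET'=\mathbb ET_{j,t}+O(1)$. By Lemma 5, the difference is $\asymp\Lambda(j,t)\mathbb P(T'>0)$. Both values of $\pi$ lie between $(1-p)^2\mathbb P(T'>0)$ and $\mathbb P(T'\ge-1)=O(\mathbb P(T'>0))$. Since $\Lambda=O(1)$, this proves (5).

Now let $|U|=m+j$, $\nu=\nu(G[U])$ and $t=\lceil\nu/2\rceil$. If $j>0$, then $G[U]$ has minimum degree at least $j$. The vertices of a maximum matching cover all its edges, so
$$jm/2\le e(U)\le2\nu\gamma_0N,$$
and hence $j\le8\gamma_0t/\varepsilon$. Thus $(j,t)$ is admissible for small $\gamma_0$. Taking $t$ matching edges as the specified pairs gives $g(U)\le\pi(j,t)$.

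Move in unit steps from $(0,0)$ to $(0,t)$, and then to $(j,t)$. By (5), the first stage lowers $\log\pi$ by $\Omega(t\Lambda(0,t))$. If $j\le0$, the second stage lowers it by a further $\Omega(|j|\Lambda(0,0))$. If $j>0$, the second stage raises it by $O(j\Lambda(0,t))$, which is at most half the first decrease when $\gamma_0$ is small. In both cases the total decrease is $\Omega(w(U)\Lambda(0,0))$. ∎

## 3. Degrees close to $N/2$

The next lemma extends the vertex cover inequality of [1] to all degrees, all cuts, and fractional partial covers.

**Lemma 7.** Let $(A,B)$ partition $V$, with $|A|=m+i$ and $|B|=m+j$, so that $i+j=r$. Put $H=G[A]\cup G[B]$. For every $y:V\to[0,1]$, writing $y(A)=\sum_{v\in A}y_v$,
$$(y(A)+j)(y(B)+i)\ \ge\ \frac{rd}2-\sum_{uv\in E(H)}(1-y_u-y_v)_+ .$$

*Proof.* Let $M$ be the graph of non-adjacent crossing pairs. Then $\deg_H(v)-\deg_M(v)$ equals $i$ on $A$ and $j$ on $B$. Multiplying by $1/2-y_v$ and summing over $v$ gives
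$$\sum_{uv\in E(H)}(1-y_u-y_v)+\sum_{uv\in E(M)}(y_u+y_v-1)=\frac{i|A|+j|B|}2-i\,y(A)-j\,y(B).$$
Since $y_u+y_v-1\le y_uy_v$, the second sum is at most $y(A)y(B)$. Now use $(i|A|+j|B|)/2+ij=rd/2$. ∎

**Lemma 8.** Let $H$ be a graph on at most $N$ vertices with a vertex cover of size $O(\sqrt N)$. There is $y:V(H)\to[0,1]$, of total weight $Y=O(\sqrt N)$, such that
$$\sum_{uv\in E(H)}(1-y_u-y_v)_+=O(N^{3/4}),$$
and such that, with probability $1-o(1)$, the graph $H[S]$ has a linear forest with at least $2pY-o(\sqrt N)$ edges.

*Proof.* Put $\theta=N^{-1/4}$. Let $(x_e)$ be a fractional matching of largest total weight $\tau$ subject to $x_e\le\theta$ for all $e$. The vertex cover gives $\tau=O(\sqrt N)$. Linear programming duality gives $y:V(H)\to[0,1]$ with
$$\tau=Y+\theta\sum_{uv\in E(H)}(1-y_u-y_v)_+ .$$
This proves the first two assertions and shows that $Y\le\tau$.

Keep each edge $e$ independently with probability $x_e/\theta$. By the Chernoff and Chebyshev inequalities, some outcome $H'$ has maximum degree at most $(1+o(1))N^{1/4}$ and has $\tau N^{1/4}+o(N^{3/4})$ edges. Fix this $H'$.

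The variance of $e(H'[S])$ is $O(e(H')\Delta(H'))=O(N)$. So with probability $1-o(1)$, the graph $H'[S]$ has $p^2\tau N^{1/4}+o(N^{3/4})$ edges and maximum degree at most $(p+o(1))N^{1/4}$. By (T4) and averaging, it has a linear forest with at least $2p\tau-o(\sqrt N)$ edges. ∎

**Lemma 9.** If $\alpha,\beta,s>0$ and $\alpha\beta\ge s^2$, then $\Phi(\alpha)+\Phi(\beta)$ is either at least $2\Phi(s)$ or greater than $3/2$.

*Proof.* By monotonicity and symmetry, assume that $\alpha=se^t$ and $\beta=se^{-t}$ with $t\ge0$. The derivative of $\Phi(se^t)+\Phi(se^{-t})$ has the sign of $2t-s^2\sinh2t$. This expression vanishes at $0$, is strictly concave, and tends to $-\infty$. So the sum increases on some interval $[0,t_0]$, possibly a single point, and then decreases strictly to its limit $3/2$. ∎

**Proposition 10.** Consider a sequence of graphs $G$ with $N\to\infty$ and $0\le r=o(N)$. Along some subsequence, one of the following holds.

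- **(A)** $f(G)<Q$.
- **(B)** $r=0$, and either $G=K_{m,m}$ or $f(G)<2Q$.
- **(C)** $r\ge1$, $G$ has a full set, and $f(G)=(1+o(1))Q$.
- **(D)** $r\ge1$ is constant, $p\le p_r$, and $1-f(G)\ge2\Phi(s)-1-o(1)$, where $s=\sqrt{rp/(1-p)}$.

*Proof.* We pass to subsequences freely. By (4), $Q=e^{-o(N)}$. Let $(A,B)$ be a maximum cut of $G$.

**Case 1: $e(A)+e(B)\ge\zeta N^2$ for a constant $\zeta>0$.**

We first bound the connectivity of $G$. Suppose $V=X\cup C\cup Y$ is a partition with $X,Y$ nonempty and no edges between them. Put $x=d+1-|X|$ and $y=d+1-|Y|$. Both are positive, and $x+y=|C|+r+2$. Counting edges into $C$,
$$d|C|\ge|X|x+|Y|y\ge d(x+y)-(x+y)^2 .$$
Hence $(|C|+r+2)^2\ge d(r+2)$, and so $|C|\ge k:=\frac12\sqrt{(r+2)N}$. Note that $k=o(N)$.

Deleting fewer than $k$ vertices therefore leaves a connected graph of minimum degree greater than $N/3$. Its diameter is at most 5, since otherwise three vertices would have disjoint neighbourhoods. Greedily, each non-adjacent pair in $G$ is joined by at least $k/4$ internally disjoint paths, each with at most four internal vertices.

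Except with probability $N^2e^{-\Omega(k)}$, every such pair has two of these paths with interiors in $S$. By (4), $G[S]$ is therefore 2-connected except with probability $o(Q)$.

Next, regularity gives $e(\overline{W_v})-e(W_v)=dr/2=o(N^2)$. Since $(A,B)$ is a maximum cut, $e(W_v)\ge\zeta N^2/3$ for all $v$. Fix a sufficiently small $\xi>0$. With probability $1-e^{-\Omega(N)}$, every $v$ satisfies
$$|S\cap W_v|,\ |S\setminus W_v|=pN/2\pm\xi N,\qquad e(S\cap W_v)>2\xi N^2 .$$

Suppose these bounds hold and $G[S]$ is 2-connected but not Hamiltonian. Then (T2) gives an independent set $I\subseteq S$ of size at least $pN/2-\xi N$. For $v\in I$, the set $I$ lies in $S\cap W_v$ and omits at most $2\xi N$ of its vertices. This gives $e(S\cap W_v)\le2\xi N^2$, a contradiction. So $f(G)=o(Q)$, and (A) holds.

**Case 2: $e(A)+e(B)=o(N^2)$.**

By regularity, both sides have size $N/2+o(N)$, and $o(N^2)$ crossing pairs are non-adjacent. Every vertex has at least $d/2$ neighbours across the maximum cut.

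Take $\gamma_0$ from Lemma 6 with $\varepsilon=1/3$. Let $A_0$ consist of the vertices of $A$ with at most $\gamma_0N$ neighbours in $A$, and define $B_0$ likewise. Only $o(N)$ vertices lie outside $A_0\cup B_0$.

Fix a sufficiently small $\eta>0$. With probability $1-e^{-\Omega(N)}$:

- $|D(A)|\le\eta N$;
- every vertex has at least $pN/5$ neighbours in $S$ across the cut;
- every vertex of $A\setminus A_0$ has at least $p\gamma_0N/2$ neighbours in $S\cap A_0$, and likewise for $B$.

On this event, Lemma 4 shows that a non-cyclic $S$ has $D(A)>L(A)$ or $D(B)>L(B)$. Thus
$$f(G)\le g(A)+g(B)+e^{-\Omega(N)}. \tag{6}$$

On the same event, $D(A)>L(A)$ implies $D(A_0)>L(A_0)$. Indeed, a largest linear forest in $S\cap A_0$ then has fewer than $\eta N$ edges. We can greedily add a disjoint two-edge path centred at each vertex of $S\cap(A\setminus A_0)$. Hence
$$L(A)-L(A_0)\ge2|S\cap(A\setminus A_0)|=D(A)-D(A_0).$$
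The same holds for $B$, so (6) also holds with $A_0,B_0$ in place of $A,B$.

Write $w_A=w(A_0)=a\sqrt N$ and $w_B=w(B_0)=b\sqrt N$, and assume $a\ge b$. Lemma 6 gives
$$f(G)/Q\le e^{-ca}+e^{-cb}+e^{-\Omega(N)}. \tag{7}$$
The right side is less than 2 unless $w_A=w_B=0$. This gives (B) when $r=0$, so assume $r\ge1$.

Removing maximum matchings from $A_0$ and $B_0$ leaves independent sets $I_A$ and $I_B$ with
$$m-2w_A\le|I_A|\le m,\qquad m-2w_B\le|I_B|\le m.$$
Apply Lemma 7 to the indicator function of $V\setminus(I_A\cup I_B)$. It gives $(2w_A+r)(2w_B+r)\ge rN/4$. Since $r=o(N)$, we deduce
$$w_A\ge\sqrt{rN}/5\ge r,\qquad w_A(2w_B+1)\ge N/12. \tag{8}$$

Three subcases now follow from (7) and (8).

- If $w_B=0$, then $B_0$ is full and $a\to\infty$. So (C) holds.
- If $w_B\ge1$ and $b\to0$, then $a\ge1/(36b)$ and $b\ge N^{-1/2}$. So $f(G)/Q\le1-(c-o(1))b$, and (A) holds.
- If $b$ is bounded away from $0$ and $a\to\infty$, then (A) holds.

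It remains to treat $a=O(1)$. By (8) we may assume that $r$ is constant, so $Q\to1/2$. Write $|A|=m+i$ and $|B|=m+j$. The sizes of $I_A$ and $I_B$ show that $i,j=O(\sqrt N)$, and that $G[A]$ and $G[B]$ have vertex covers of size $O(\sqrt N)$.

Apply Lemma 8 to both graphs, obtaining $y:V\to[0,1]$. Lemma 7 gives
$$(y(A)+j)(y(B)+i)\ge(1/4-o(1))rN .$$
Both factors are positive, since their sum and product are positive. We may therefore assume that
$$\frac{2p(y(A)+j)}{\sqrt{p(1-p)N}}\to\alpha,\qquad \frac{2p(y(B)+i)}{\sqrt{p(1-p)N}}\to\beta,$$
where $0<\alpha,\beta<\infty$ and $\alpha\beta\ge s^2$.

The variable $D(A)$ has mean $p(r-2j)$ and variance $p(1-p)N$. Lemma 8 and the central limit theorem give $g(A)\le1-\Phi(\alpha)+o(1)$, and similarly for $B$. By (6),
$$1-f(G)\ge\Phi(\alpha)+\Phi(\beta)-1-o(1).$$
If $\Phi(\alpha)+\Phi(\beta)>3/2$, then (A) holds. Otherwise Lemma 9 gives $2\Phi(s)\le\Phi(\alpha)+\Phi(\beta)\le3/2$, and (D) holds. ∎

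### Proof of Theorem 3

Here $q=3$ and $Q\to1/2$. Put $s=\sqrt{rp/(1-p)}$.

A graph with a full set has the form $\overline K_m\vee F$ with $F$ being $r$-regular, and such graphs exist by the construction for (3). The graph $F$ has a matching of linear size, and with probability $1-o(1)$ so does $F[S]$. Lemma 4 then gives $f(G)=Q+o(1)=1/2+o(1)$.

For the competing construction, put $k=\lceil\sqrt{dr/2}\rceil$, noting that $dr$ is even. Take a complete bipartite graph with sides $I,I'$ of size $d-k$. Add a set $R$ of $2k-r$ vertices spanning any graph with $k^2-dr/2=O(\sqrt N)$ edges.

Each $v\in R$ needs $d-\deg_R(v)\le|I\cup I'|$ further neighbours, and these demands sum to $k|I\cup I'|$. Meet them using consecutive intervals in a cyclic order of $I\cup I'$. Every vertex of $I\cup I'$ is used exactly $k$ times, so the resulting graph is $d$-regular on $N$ vertices.

The sets $I,I'$ are independent, and $\mathbb ED(I)=\mathbb ED(I')=-(p+o(1))\sqrt{rN}$. Hence this graph has $f(G)\ge2(1-\Phi(s))-o(1)$.

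The two constructions give the upper bound on the minimum, and Proposition 10 gives the matching lower bound.

Suppose $p>p_r$. An extremal graph has $f(G)\ge Q$ by (3), so only outcome (C) is possible for a sequence of extremal graphs. Hence all large extremal graphs have a full set. If $p<p_r$, the minimum tends to a limit below $1/2$, so no large graph with a full set is extremal. ∎

## 4. Degrees bounded away from $N/2$ and $N$

Here non-cyclic sets are exponentially rare. We show that almost all of them are explained by a bounded number of nearly independent sets.

**Lemma 11.** Let $p=1/2$ and $m/N\to\mu\in(0,1/2)$. Let $\gamma>0$ be fixed and sufficiently small in terms of $\mu$. Then $G$ has disjoint sets $U_1,\dots,U_k$, with $0\le k\le q$, such that $\big||U_i|-m\big|\le\gamma N$, $\Delta(G[U_i])\le\gamma N$, and
$$f(G)\le\sum_i g(U_i)+e^{-\Omega(N)}Q. \tag{9}$$

*Proof.* Choose $\eta$ sufficiently small in terms of $\gamma$, and then $\xi$ sufficiently small in terms of $\eta$.

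*Choosing the sets.* Call an $m$-set $W$ sparse if $e(W)\le\eta^2N^2$. If $W,W'$ are sparse, then (2) gives
$$|W\cap W'|\,|W\setminus W'|\le e(W)+\bar e(W')\le3\eta^2N^2 .$$
The two factors sum to $m$, so one of them is at most $\eta N$.

Take a maximal family $Z_1,\dots,Z_k$ of sparse sets with pairwise intersections of size at most $\eta N$. Every sparse $W$ then satisfies $|W\triangle Z_i|\le2\eta N$ for some $i$.

Let $U_i$ be the set of vertices with at most $\gamma N/2$ neighbours in $Z_i$. Counting edges inside $Z_i$ and non-edges leaving it gives
$$|U_i\triangle Z_i|\le4\eta^2N/\gamma+4\eta^2N^2/m\le\eta N .$$
The stated size and degree bounds follow. The sets $U_i$ are disjoint, since a vertex $v$ in two of them would have $|W_v|\ge2m-\eta N-\gamma N>m$. Consequently $k\le q$. We also have:

- $\bar e(U_i)\le2\eta N^2$;
- every vertex outside $U_i$ has at least $\gamma N/3$ neighbours in $U_i$;
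- every vertex has at least $r-\eta N\ge\gamma N$ neighbours outside $U_i$.

*Discarding atypical sets.* For $v\in V$, let $\mathbb P_v$ select vertices independently, with probability $d/N$ in $W_v$ and probability $m/N$ elsewhere.

Consider all sets $X$ that are intersections of at most two of the sets $W_u,\overline{W_u},U_i,\overline{U_i}$. Call $S$ *$v$-typical* if, for all these $X$, the quantities $|S\cap X|$ and $e(S\cap X)$ are within $\xi N$ and $\xi N^2$ of their $\mathbb P_v$-means. This fails with $\mathbb P_v$-probability $e^{-\Omega(N)}$.

If $D(W_v)>0$, then $|S\triangle W_v|<m$, and so
$$\mathbb P_v(\{S\})\ge(m/N)^m(d/N)^d\ge\frac1{(N+1)\binom Nm}.$$
Thus at most $e^{-\Omega(N)}\Sigma_m$ sets have $D(W_v)>0$ without being $v$-typical.

By (T1), every non-cyclic $S$ with $|S|\ge3$ has $D(W_v)>0$ for some $v$. There are only $O(N^2)$ smaller sets. It therefore suffices to show that every $v$-typical non-cyclic $S$ has $D(U_i)>L(U_i)$ for some $i$.

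*Typical non-cyclic sets.* Put $s_0=md/N$. Then
$$\mathbb E_v|S|=2s_0,\qquad \mathbb E_v|S\cap W_u|=s_0-\frac rN|W_u\setminus W_v| .$$
So $|S|\le2s_0+2\xi N$, and $G[S]$ has minimum degree at least $s_0-\xi N$. Any two vertices have at least $r=\Omega(N)$ common neighbours in $G$, so typicality makes $G[S]$ 2-connected.

By (T2), there is an independent set $I\subseteq S$ with $|I|\ge s_0-\xi N$. Take $u\in I$. Since $I\subseteq S\cap W_u$, typicality gives
$$\frac rN|W_u\setminus W_v|\le2\xi N,\qquad e(S\cap W_u)\le2\xi N^2 .$$
The second bound implies $(m/N)^2e(W_u)\le3\xi N^2$, so $W_u$ is sparse. The first then gives $|U_i\triangle W_v|\le4\eta N$ for some $i$. Therefore $|D(U_i)|\le9\eta N$.

By typicality, every vertex has at least $\mu\gamma N/7$ neighbours in $S$ across the cut $(U_i,\overline{U_i})$, and at least that many in $S\setminus U_i$. In particular, $S\setminus U_i$ contains a path with more than $9\eta N$ edges. If $D(U_i)\le L(U_i)$, the larger side of this cut of $G[S]$ contains the forest required by Lemma 4, and $S$ is cyclic. Hence $D(U_i)>L(U_i)$. ∎

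## 5. Proof of Theorem 1

Let $p=1/2$, so that $2^NQ=\Sigma_m$ and minimisers maximise $f$.

In a complete multipartite graph, the non-cyclic sets are the empty set, the edges, and the sets with more than half their vertices in one part. With (1), this gives the exact formula in (b) once uniqueness is proved.

If either part of the theorem failed, it would fail along a sequence of minimisers $G$ with $N\to\infty$. Passing to a subsequence, assume $m/N\to\mu\in[0,1/2]$.

### The case $\mu=1/2$

If $r=0$, then $f(G)\ge f(K_{m,m})\ge2Q$, and Proposition 10 forces $G=K_{m,m}$.

If $r\ge1$, then $q=3$, $\ell=m-r\to\infty$ and $\kappa\to1$. We have $f(G)\ge Q$ by (3), and $1/2>p_r$. So outcome (C) holds, which gives both (a) and (b).

### The case $0<\mu<1/2$

We may assume that $q$ is constant, and that $\ell$ is constant or tends to infinity. By Lemma 6 there is $c_0\in(0,1)$, depending only on $\mu$, such that for all small $\gamma$ the sets of Lemma 11 satisfy
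$$g(U_i)\le(1-c_0)^{w(U_i)}Q. \tag{10}$$

Fix an arbitrarily small $\delta\in(0,c_0)$. Choose $K$ with $(1-c_0)^K\le\delta/q$. Then choose $\gamma$ small enough that also $4qK\gamma N\le m/2$, and apply Lemma 11.

Call $U_i$ *heavy* if $w(U_i)\le K$. The other sets contribute at most $\delta Q$ to (9). For a heavy set write $|U_i|=m-x_i$. Then $|x_i|\le K$ and $e(U_i)\le2K\gamma N$, so (2) gives
$$0\le\bar e(U_i)\le mx_i+m/(2q).$$
In particular, $x_i\ge0$.

**Claim.** The numbers $x_i$ of any $q-1$ heavy sets have sum $X\ge\ell/2$.

The set $R$ of vertices outside these sets has size $m-\ell+X$. By (2),
$$(m-\ell+X)(\ell-X)\le\bar e(R)\le\sum\bar e(U_i)\le m(X+1/2).$$
Suppose $\ell\ge2X+1$. As $\ell<m$, both factors on the left are at least $X+1$, and they sum to $m$. Their product is then at least $(X+1)(m-X-1)$. This exceeds $m(X+1/2)$ because $X\le qK$, which proves the claim.

**Suppose $\ell\to\infty$.** Then $\kappa\to q-2$, and by the claim at most $q-2$ sets are heavy. From (3), (9) and (10),
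$$q-2\le f(G)/Q\le q-2+\delta+o(1).$$
If $G$ had fewer than $q-2$ full sets, the upper bound would fall by $c_0$, which is impossible. Both (a) and (b) follow.

**Suppose $\ell=0$.** Comparison with the complete $q$-partite graph gives $f(G)\ge qQ$. By (9) and (10), $G$ must have $q$ full sets, so it is that graph.

**Suppose $\ell\ge1$ is constant.** Put $h=\lceil\ell/2\rceil$ and $\rho=1/(q-1)$, so that $\kappa=q-2+2\rho^h$. Since $m/N\to1/q$, we have $\Sigma_{m-x}/\Sigma_m\to\rho^x$ for each fixed $x$.

We choose the graph $J$ in the construction for (3) as follows. Join two copies of $K_{m-h}$ by an $h$-regular bipartite graph. If $\ell$ is odd, then $m$ is odd. In that case, also delete a matching of $(m-1)/2$ crossing edges and join a new vertex to their ends. The two cliques become independent sets in the complement, so the extremal graph $G$ satisfies
$$2^Nf(G)\ge(q-2)\Sigma_m+2\Sigma_{m-h}=(\kappa+o(1))\Sigma_m. \tag{11}$$

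List the numbers $x_i$ of the heavy sets in increasing order, and pad the list with $\infty$ to length $q$. The claim gives $x_1+\dots+x_{q-1}\ge h$. By (1) and (9),
$$f(G)/Q\le\sum_{i=1}^q\rho^{x_i}+\delta+o(1). \tag{12}$$

We show that $x_{q-2}=0$. Suppose not, and take $\delta<\min\{2\rho^h,1/4\}$. If $q\ge4$, or if $q=3$ and $x_2\ge2$, the sum in (12) is at most $q-2$, contradicting (11).

So $q=3$ and $x_1=x_2=1$. Then $h\le2$, and the sum is at most $\kappa-1/4$ unless $x_3=1$ and $h=2$. In this last case, disjointness of the three sets forces $\ell=3$, that is, $N=3m-3$. Now (9) gives
$$2^Nf(G)\le3\Sigma_{m-1}+e^{-\Omega(N)}\Sigma_m .$$
This again contradicts (11), because
$$\Sigma_m+2\Sigma_{m-2}-3\Sigma_{m-1}=\binom N{m-1}-2\binom N{m-2}=\frac1{m-1}\binom N{m-2}=\Omega(\Sigma_m/N).$$

Hence $x_1=\dots=x_{q-2}=0$ and $x_q\ge x_{q-1}\ge h$. Then (12) gives $f(G)/Q\le\kappa+\delta+o(1)$, which proves (a). If one of the first $q-2$ sets were not full, (10) would lower this bound by $c_0$, contradicting (11). This proves (b).

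### The case $\mu=0$

Only (a) is at issue, and $\kappa\sim q\sim N/m$. The lower bound on the number of non-cyclic sets is (3).

For the upper bound, consider a pair $(v,S)$ with $v\in S$. Put $a=|S\cap W_v|$, $b=|S\setminus W_v|$ and $t=a-b$. Thus $b$ is the degree of $v$ in $G[S]$. Give the pair weight $(2t-1)/a$ if $t\ge1$, and weight $0$ otherwise.

Every non-cyclic $S$ of size $s\ge3$ receives total weight at least 1:

- In the first alternative of (T1), at least $k$ vertices have $b\le k$ and $t\ge2$. Each has weight at least $(t+1)/(k+t)\ge1/k$.
- In the second, at least $(s+1)/2$ vertices have weight at least $1/(b+1)\ge2/(s+1)$.

By Vandermonde's identity, the total weight of all pairs is
$$N\sum_{t\ge1}(2t-1)\sum_{a-b=t}\frac1a\binom{m-1}{a-1}\binom db=\frac Nm\sum_{t\ge1}(2t-1)\binom N{m-t}.$$
Since $m=o(N)$, this is $(1+o(1))(N/m)\Sigma_m$. Since $m\ge3$, it is $\Omega(N^3)$, so the $O(N^2)$ sets of size at most 2 are negligible. This completes the proof of Theorem 1. ∎

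## 6. Proof of Theorem 2

By Theorem 1(b), every minimiser is $G=\overline K_{n-1}\vee F$, where $F$ is 2-regular on $n+1$ vertices.

**An exact count.** Write $S=X\cup Y$, with $X\subseteq V(F)$ and $Y$ inside the full set. Let $c(X)$ be the number of components of $F[X]$.

If $Y\ne\emptyset$ and $|S|\ge3$, then $S$ is cyclic exactly when $X$ can be partitioned into $|Y|$ paths. This is equivalent to
$$c(X)\le|Y|\le|X| .$$
These inequalities also hold for exactly $n^2$ non-cyclic sets: the empty set, and the sets with $|X|=|Y|=1$. The cyclic sets with $Y=\emptyset$ are the cycles of $F$; let $k(F)$ be their number. Therefore
$$\operatorname{Cyc}(G)=4^n-\Sigma_{n-1}-n^2+k(F)-R(F), \tag{13}$$
where $R(F)$ counts the pairs $(X,Y)$ with $|Y|<c(X)$. For a triangle factor, this is the formula in the theorem.

We have $k(F)\le n$ and $R(F^*)\ge2^{n+1}-1$. So it suffices to show that $\limsup R(F)/R(F^*)<1$ along every sequence with $F\not\cong F^*$.

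**Weights of cycles.** For $a\ge1$, the cycle $C_j$ has $2\binom j{2a}$ proper vertex subsets with $a$ components. Hence
$$P_j(x):=\sum_{X\subseteq V(C_j)}x^{c(X)}=(1+\sqrt x)^j+(1-\sqrt x)^j+x-1 .$$
In particular,
$$P_3=1+7x,\qquad P_4=1+13x+2x^2,\qquad P_5=1+21x+10x^2 .$$

From now on fix $x=1+\sqrt{10/7}\in(2.19,2.2)$. It satisfies
$$\frac{7x}{1+7x}=\frac3{1+x}. \tag{14}$$
Put $\beta=(1+7x)^{1/3}$ and $\omega_j=P_j(x)/\beta^j$, so that $\omega_3=1$. Let $\omega(F)$ be the product of $\omega_j$ over the cycles of $F$.

With $y=\sqrt x\in(1,3/2)$, we have
$$(1+y)P_j-P_{j+1}=y\big(2(1-y)^j+x-1\big)>0 .$$
Also $1+y<5/2<\beta$. Therefore
$$\omega_{j+1}<\theta\,\omega_j,\qquad\text{where }\theta=(1+y)/\beta<1. \tag{15}$$
Moreover,
$$P_4^2-P_3P_5=2x(x-1)(2x^2-7x+1)<0,$$
so $\omega_4^2<\omega_5$.

We have $\omega(F^*)=\omega_j$ for the $j\in\{3,4,5\}$ with $j\equiv n+1\pmod3$. Any other $F$ has either at least two non-triangles, or a single non-triangle of length at least $j+3$. Thus
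$$\frac{\omega(F)}{\omega(F^*)}\le\max\{\omega_4^2/\omega_5,\ \theta^3\}<1. \tag{16}$$
If $b(F)$ vertices of $F$ lie outside triangles, then (15) also gives $\omega(F)\le\theta^{b(F)/4}$.

**From weights to counts.** Choose $(X,Y)$ with probability proportional to $x^T$, where $T=c(X)-|Y|$. With $Z=(1+1/x)^{n-1}\beta^{n+1}$, we have exactly
$$R(F)=Z\,\omega(F)\sum_{t\ge1}x^{-t}\,\mathbb P(T=t).$$
Here $|Y|\sim\operatorname{Bin}(n-1,1/(1+x))$ is independent of $X$. So $\mathbb P(T=t)=O(n^{-1/2})$ uniformly in $t$ and $F$, and
$$R(F)=O\big(Z\,\omega(F)\,n^{-1/2}\big). \tag{17}$$

Now suppose $b(F)$ is bounded. Each triangle contributes an independent Bernoulli variable of mean $7x/(1+7x)$ to $T$. By (14), the sum of these variables and $-|Y|$ has mean $O(1)$. Its variance is $\sigma_0^2n+O(1)$ for an absolute constant $\sigma_0>0$. The other cycles add an independent bounded variable.

By (T5), $\sqrt n\,\mathbb P(T=t)\to(2\pi\sigma_0^2)^{-1/2}$ for each fixed $t$. Dominated convergence gives an absolute constant $C>0$ such that
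$$R(F)=(C+o(1))\,Z\,\omega(F)\,n^{-1/2}. \tag{18}$$
In particular, (18) holds for $F^*$.

Finally, take a sequence with $F\not\cong F^*$. Along a subsequence with $b(F)\to\infty$, (17) gives $R(F)=o(R(F^*))$. Along a subsequence with $b(F)$ bounded, (16) and (18) keep $R(F)/R(F^*)$ below a constant less than 1. By (13), $\overline K_{n-1}\vee F^*$ is the unique minimiser for large $n$. ∎
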